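\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cf}{C^\infty}
\newcommand{\ccf}{C_{\rm c}^\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Sbar}{\overline{\Sigma}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\res}{res}

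\begin{document}

\title[Complex powers of the wave operator by proper time]{Complex powers of the wave operator\\ and the scalar curvature: a proper-time proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave operator $\square_g$ on a globally hyperbolic, non-trapping Lorentzian scattering space, or on an ultrastatic spacetime. Dang and Wrochna proved that the trace density of $(\square_g-i\varepsilon)^{-\alpha}$ is meromorphic in $\alpha$ and that one of its residues gives the scalar curvature. We give a short proof of their theorem. The local part is the Mellin transform of the Schwinger--DeWitt parametrix. The global part is one commutator estimate with a bounded commutant, which passes from test functions to the resolvent by essential self-adjointness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}

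On a compact Riemannian manifold, the diagonal of the kernel of $(-\Delta)^{-\alpha}$ is meromorphic in $\alpha$, and its residues are local geometric invariants. The classical proof \cite{MP} constructs a small-time parametrix for the heat equation and takes its Mellin transform.

On a Lorentzian manifold $(M,g)$, the substitute for the heat equation is the Schr\"odinger equation $(\partial_s+i\square_g)K=0$ in the \emph{proper time} $s$. It has a formal solution of the same shape \cite{Schwinger,DeWitt}. This solution oscillates away from the diagonal instead of decaying, so cutting it off produces a large error. The error travels along null geodesics to infinity, and one has to show that it does not come back.

We carry out this argument and obtain a new proof of the main theorem of Dang and Wrochna \cite[Thm.~1.1]{DW}. The two classes of spacetimes in the statement are recalled in \S\ref{ss:sc}. In both, $\square_g$ is essentially self-adjoint, so its complex powers are defined by functional calculus.

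\begin{theorem}[cf.~Theorem \ref{thm:res} and \S\ref{ss:curv}]\label{thm:main}
Let $(M,g)$ be a globally hyperbolic, non-trapping Lorentzian scattering space, or an ultrastatic spacetime, of even dimension $n$. Let $\varepsilon>0$. If $\Re\alpha>\frac n2$, the Schwartz kernel of $(\square_g-i\varepsilon)^{-\alpha}$ is continuous near the diagonal. Its restriction $(\square_g-i\varepsilon)^{-\alpha}(x,x)$ continues meromorphically to $\alpha\in\cc$, with at most simple poles at $\frac n2,\frac n2-1,\dots,1$ and no others. Moreover,
\begin{equation}\label{eq:main}
\lim_{\varepsilon\to0^+}\,\res_{\alpha=\frac n2-1}(\square_g-i\varepsilon)^{-\alpha}(x,x)=\frac{R_g(x)}{6i\,(4\pi)^{n/2}\,\Gamma(\frac n2-1)},
\end{equation}
where $R_g$ is the scalar curvature.
\end{theorem}

We take as given the essential self-adjointness, without which the theorem cannot be stated, and textbook material on pseudodifferential calculus and Lorentzian geometry. No resolvent estimate is quoted beyond the spectral theorem, and no result of \cite{DW} is used.

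\subsection{Structure of proof}

Let $P=\square_g$, and let $z$ range over a sector in the upper half-plane.

\begin{enumerate}
\item In \S\ref{sec:wf} we show that for compactly supported $f$, the singularities of $(P-z)^{-1}f$ come from those of $f$ by forward propagation, uniformly in $z$. The only global step is to show that none arrive from infinity. We use a commutant which is bounded on $L^2(M)$. It is then enough to prove the estimate on test functions, which form a core for $P$. This removes the need for threshold conditions, variable order spaces, regularization and estimates at the sink.
\item In \S\ref{sec:par} we write down the proper-time parametrix $K_s$ and its error $r_s$. For $s>0$, both are smooth functions.
\item In \S\ref{sec:glue} we show that $(P-z)^{-1}r_s=\cO(s^\infty)$ near the diagonal. Step (1) and causality give a bound in $\cf$, and a second use of step (1), by duality, gives the decay in $s$. This takes the place of the analysis of $z$-dependent light-cone distributions and of operator wavefront sets.
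\item In \S\ref{sec:res} we conclude that near the diagonal, $(P-i\varepsilon)^{-\alpha}$ is a Mellin transform of $K_s$ plus an entire function of $\alpha$. The residues are read off from a Taylor series.
\end{enumerate}

\subsection{Bibliographical remarks}

The plan of comparing the resolvent with a local parametrix along a contour, and of controlling the error by a uniform Feynman wavefront bound and causality, is that of \cite{DW}. There the wavefront bound, of which Theorem \ref{thm:wf} is a variant, comes from Vasy's radial estimates \cite{Vasy} and an evolution parametrix. The local analysis is done with a Hadamard parametrix depending on $z$.

Wrochna--Zeitoun \cite{WZ} gave an elementary proof of the wavefront bound for compactly supported perturbations of static spacetimes. Our treatment of the ultrastatic case uses the same factorization as theirs. Dang--Vasy--Wrochna \cite{DVW} dispensed with the evolution parametrix by working in resolved scattering calculi, and treated squares of Dirac operators. Sadat Kyaee \cite{SK} built on their estimates to cover all signatures and dimensions. All three papers obtain the residues through the $z$-dependent Hadamard parametrix of \cite{DW}.

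The proper-time ansatz is due to Schwinger and DeWitt \cite{Schwinger,DeWitt}, and its flat version appears in \cite{DW,SK} as an integral formula for the model distributions. For Riemannian scattering metrics, Hassell--Wunsch \cite{HW} constructed a Schr\"odinger parametrix all the way to infinity; here a local one suffices. Proposition \ref{prop:source} is a form of Melrose's radial source estimate \cite{Melrose,Vasy}, and is related to the microlocal smoothing estimates of Craig--Kappeler--Strauss \cite{CKS}. Its iteration over nested cutoffs with a small parameter follows Nakamura--Taira \cite{NT}, who work on asymptotically Minkowski spaces with a weighted commutant. What we add is the bounded commutant combined with the core argument, and the estimate of the cutoff error at fixed proper time.

\subsection{Remarks on assumptions}

Global hyperbolicity enters only through strong causality. The parity of $n$ enters only in the cancellation of the poles at $\alpha\leq0$. We do not discuss the second result of \cite{DW}, the asymptotic expansion of the spectral action.

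\section{Complex powers of the wave operator}

\subsection{The wave operator}

The metric has signature $(+,-,\dots,-)$. Integrals, Schwartz kernels and the space $L^2(M)$ refer to $d\vol_g$, and $\langle\cdot,\cdot\rangle$ is linear in the first argument. The operator $P=\square_g=|g|^{-1/2}\partial_j|g|^{1/2}g^{jk}\partial_k$ has principal symbol $p=-g^{-1}(\xi,\xi)$. We write $\Sigma=\{p=0\}\subset T^*M\setminus0$, and $\Phi_t$ for the flow of $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$. Its integral curves project to geodesics with velocity $-2g^{-1}\xi$. Those in $\Sigma$ are the \emph{bicharacteristics}.

\subsection{Scattering spaces and ultrastatic spacetimes}\label{ss:sc}

Let $M$ be the interior of a compact manifold $\Mbar$ with boundary-defining function $\rho$, and let $y$ denote coordinates on $\partial\Mbar$. The bundle ${}^{\rm sc}T^*\Mbar$ is spanned near the boundary by $\rho^{-2}d\rho$ and $\rho^{-1}dy_j$. One calls $(M,g)$ a \emph{Lorentzian scattering space} if $g$ extends to a smooth non-degenerate section of the symmetric square of this bundle.

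Let $X$ be the fiberwise radial compactification of ${}^{\rm sc}T^*\Mbar$, and let $\lambda=(1+|\xi|^2)^{1/2}$ for some smooth positive definite fiber metric. Then $X$ is a compact manifold with corners, with boundary hypersurfaces defined by $\rho$ and $\lambda^{-1}$. The function $\lambda^{-2}p$ and the vector field
\[
\Hbar=(\lambda\rho)^{-1}H_p
\]
are smooth on $X$, and $\Hbar$ is tangent to both hypersurfaces. Set $\Sbar=\{\lambda^{-1}=0,\ \lambda^{-2}p=0\}$. Each $q\in\Sigma$ has a direction $q_\infty\in\Sbar$, and $q\mapsto q_\infty$ maps bicharacteristics to reparametrized integral curves of $\Hbar$.

We use the word \emph{non-trapping} in the sense of \cite[\S2]{Vasy} and \cite[\S2.3]{DW}: the flow in $\Sbar$ goes from a source to a sink, both lying in $\{\rho=0\}$. We need only the part of that definition which concerns the source. It provides a compact submanifold $L\subset\Sbar\cap\{\rho=0\}$ with the following properties.
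\begin{enumerate}
\item[(N1)] Every integral curve of $\Hbar$ in $\Sbar\cap\{\rho>0\}$ tends to $L$ in the backward direction.
\item[(N2)] $\rho^{-1}\Hbar\rho>0$ on $L$.
\item[(N3)] Near $L$ in $\Sbar\cap\{\rho=0\}$, we have $\Hbar\rho_-\geq\beta_-\rho_-+r_-$, where $\beta_->0$ and $r_-$ vanishes cubically at $L$. Here $\rho_-\in\cf(X)$ is a sum of squares of functions which define $L$ in $\Sbar\cap\{\rho=0\}$ and have independent differentials there.
\end{enumerate}

An \emph{ultrastatic spacetime} is $M=\rr\times Y$ with $g=dt^2-g_Y$, where $(Y,g_Y)$ is a complete Riemannian manifold. It is globally hyperbolic. From now on $(M,g)$ belongs to one of the two classes in Theorem \ref{thm:main}, and $n\geq2$ is arbitrary.

\begin{theorem}[{\cite[Thm.~1]{Vasy}, \cite{DS}}]\label{thm:esa}
On a non-trapping Lorentzian scattering space, and on an ultrastatic spacetime, $P$ is essentially self-adjoint on $\ccf(M)$ in $L^2(M)$.
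\end{theorem}

\subsection{From the resolvent to complex powers}

We denote the closure again by $P$ and set $R(z)=(P-z)^{-1}$. Fix $\varepsilon>0$ and let
\[
Z=\{z\in\cc : \Im z\geq|\Re z|+\varepsilon/2\}.
\]
For $z\in Z$ we have $|z|\leq2\Im z$, so the spectral theorem gives
\begin{equation}\label{eq:sector}
\|R(z)\|\leq(\Im z)^{-1},\qquad \|Pv\|\leq3\|(P-z)v\|\quad(v\in\Dom P).
\end{equation}
Since $P$ also commutes with complex conjugation,
\begin{equation}\label{eq:transp}
\int_M (R(z)f)\,w=\int_M f\,R(z)w\qquad(f,w\in L^2(M)).
\end{equation}
Let $\gamma$ be the boundary of $Z$, oriented from left to right, and take $\arg(z-i\varepsilon)\in(-\frac{3\pi}2,\frac\pi2)$. For real $z$ this is the principal branch. Cauchy's formula in the region below $\gamma$ gives the norm convergent integral
\begin{equation}\label{eq:contour}
(P-i\varepsilon)^{-\alpha}=\frac1{2\pi i}\int_\gamma(z-i\varepsilon)^{-\alpha}R(z)\,dz,\qquad\Re\alpha>0.
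\end{equation}

\section{Wavefront set of the resolvent}\label{sec:wf}

\subsection{Uniform wavefront set}

We work with families $u=(u_\nu)$ which are bounded in $L^2(M)$. The index is usually suppressed, and all estimates are uniform in it.

\begin{definition}
A point $(x,\xi)\in T^*M\setminus0$ is not in $\WF(u)$ if, in a chart, there is $\varphi\in\ccf$ with $\varphi(x)\neq0$ such that $\widehat{\varphi u_\nu}$ decreases rapidly in a conic neighborhood of $\xi$, uniformly in $\nu$.
\end{definition}

The set $\WF(u)$ is closed and conic, and $u$ is bounded in $\cf(V)$ if and only if $\WF(u)$ has no point over the open set $V$. We also use the semiclassical description of $\WF(u)$. Let $\Op_h$ be a semiclassical quantization of symbols in $\ccf(T^*M\setminus0)$, with compactly supported kernels. If $a(q)\neq0$ and $\|\Op_h(a)u\|=\cO(h^\infty)$, then $q\notin\WF(u)$. Conversely, this bound holds whenever $\supp a\cap\WF(u)=\emptyset$, also for symbols which depend boundedly on $h$. These facts are proved exactly as for a single function, by cutting a cone into shells $|\xi|\sim h^{-1}$; see \cite[\S8.4]{Zworski}.

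The aim of this section is the following result.

\begin{theorem}\label{thm:wf}
Let $f=(f_\nu)$ be bounded in $L^2(M)$ and supported in a fixed compact set. Let $z_\nu\in Z$ and $u_\nu=R(z_\nu)f_\nu$. Then
\begin{equation}\label{eq:wf}
\WF(u)\subset\WF(f)\cup\bigcup_{t>0}\Phi_t\big(\WF(f)\cap\Sigma\big).
\end{equation}
\end{theorem}

For the rest of the section, $f$, $z$ and $u$ are as in the theorem. By \eqref{eq:sector}, $u$ is bounded in $L^2(M)$.

\subsection{Local estimates}

We first check that elliptic regularity and forward propagation of regularity are uniform in $z$.

\begin{lemma}\label{lem:local}
Let $q\in T^*M\setminus0$. Then $q\notin\WF(u)$ in each of the following cases:
\begin{enumerate}
\item $q\notin\WF(f)\cup\Sigma$;
\item for some $T\geq0$, $\Phi_{-T}(q)\notin\WF(u)$ and $\Phi_{-t}(q)\notin\WF(f)$ for all $t\in[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $a_1,a_2,\ldots\in\ccf(T^*M\setminus0)$ supported away from $\WF(f)\cup\Sigma$, with $a_1(q)=1$ and $a_{j+1}=1$ near $\supp a_j$. Let $A_j=\Op_h(a_j)$. Ellipticity of $h^2P$ on $\supp a_j$ and \eqref{eq:sector} give, modulo $\cO(h^\infty)$,
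\[
\|A_ju\|\leq Ch^2\|PA_ju\|\leq3Ch^2\|A_jf+[P,A_j]u\|\leq C'h\|A_{j+1}u\|.
\]
By iteration, $\|A_1u\|=\cO(h^\infty)$.

(2) Choose $a$ with $a(q)=1$ and with support so small that $\Phi_{-t}(\supp a)$ misses $\WF(f)$ for $t\in[0,T]$ and misses $\WF(u)$ for $t=T$. Solving transport equations along $H_p$, as in the proof of Egorov's theorem \cite[\S11.1]{Zworski}, we get operators $A(t)$ with symbols supported in $\Phi_{-t}(\supp a)$ such that
\[
A(0)=\Op_h(a),\qquad\partial_tA(t)=ih[P,A(t)]+\cO(h^\infty).
\]
Then $w=A(t)u\in\ccf(M)$ satisfies $\partial_tw=ih(P-z)w+\cO(h^\infty)$ in $L^2(M)$. Since $P$ is symmetric,
\[
\partial_t\|w\|^2=2h\Im z\,\|w\|^2+\cO(h^\infty).
\]
As $\Im z>0$, it follows that $\|w(0)\|^2\leq\|w(T)\|^2+\cO(h^\infty)=\cO(h^\infty)$.
\end{proof}

\subsection{The estimate at the source}

The next proposition is the only place where the structure of $M$ at infinity is used, apart from Theorem \ref{thm:esa}.

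\begin{proposition}\label{prop:source}
Every bicharacteristic lies outside $\WF(u)$ sufficiently far in the backward direction.
\end{proposition}

The ultrastatic case is a one-dimensional computation, given in Appendix \ref{app:static}. Here we treat scattering spaces, using the standard classes $S^{k,l}$ and $\Psi^{k,l}$ recalled in Appendix \ref{app:calc}. Symbols in $S^{k,l}$ have size $\lambda^k\rho^{-l}$.

\begin{proof}[Proof for scattering spaces]
\step{1 (an escape function)} By (N3), $\Hbar\rho_-\geq c\rho_--C\rho$ near $L$ in $\Sbar$, for some $c,C>0$. By (N2), if $C'$ is large then $F_0=\rho_-+C'\rho$ satisfies $\Hbar F_0\geq cF_0$ there, with a smaller $c$. Modify $F_0$ outside a small neighborhood of $L$ so that it is positive there, and multiply it by a large constant. We obtain $0\leq F\in\cf(X)$ which vanishes on $L$, exceeds $2$ over a neighborhood of the supports of the $f_\nu$, and satisfies
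\[
\Hbar F\geq cF,\qquad\rho^{-1}\Hbar\rho\geq c\qquad\text{on }\Sbar\cap\{F\leq2\}.
\]
Fix an integer $\kappa\geq1$ so large that $\beta=\kappa\rho^{-1}\Hbar\rho-\lambda^{-1}\Hbar\lambda\in\cf(X)$ is at least $c$ on the same set. For $0<h\leq1$ put
\[
G=F+\theta,\qquad\theta=\frac{\rho^\kappa}{h\lambda},\qquad\text{so that}\quad\Hbar G=\Hbar F+\beta\theta.
\]
Regard $\Hbar F(q)+\beta(q)\theta$ as a function on the compact set of pairs $(q,\theta)\in X\times[0,2]$ with $1\leq F(q)+\theta\leq2$. It is at least $c$ when $q\in\Sbar$, that is, where $\lambda^{-4}p^2+\lambda^{-1}$ vanishes. Hence there is $C_0$, independent of $h$, such that
\begin{equation}\label{eq:m}
m:=\Hbar G+C_0(\lambda^{-4}p^2+\lambda^{-1})\geq c/2\qquad\text{on }\{1\leq G\leq2\}.
\end{equation}
Derivatives of $\theta$ along vector fields tangent to $\partial X$ are $\cO(\theta)$. So on $\{G\leq2\}$, the functions $G$ and $m$ satisfy the estimates of $S^{0,0}$ uniformly in $h$. Also
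\begin{equation}\label{eq:small}
\rho/\lambda\leq(2h)^{1/\kappa}\qquad\text{on }\{G\leq2\}.
\end{equation}
Thus each order gained in the calculus on this set gains a factor $h^{1/\kappa}$; see Appendix \ref{app:calc}.

\step{2 (the commutator)} Choose open intervals $I_1\Subset I_2\Subset\cdots\Subset(1,2)$. Choose smooth $\phi_j\geq0$, equal to $1$ to the left of $I_j$ and to $0$ to the right of $I_j$, such that $(\phi_j^2)'=-\psi_j^2$ with $\psi_j$ smooth and positive on $I_j$. The usual step function built from $e^{-1/t}$ has these properties. Let $A_j,B_j,E_j$ be the quantizations of the bounded families
\begin{gather*}
a_j=\phi_j(G)\in S^{0,0},\qquad b_j=(\lambda\rho m)^{\frac12}\psi_j(G)\in S^{\frac12,-\frac12},\\
e_j=(C_0\rho\lambda^{-3})^{\frac12}\psi_j(G)\in S^{-\frac32,-\frac12}.
\end{gather*}
We omit $j$ when it is fixed. By \eqref{eq:m}, $H_p(a^2)=-b^2+(pe)^2+C_0\rho\,\psi(G)^2$. Hence
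\begin{equation}\label{eq:comm}
i[P,A^*A]=-B^*B+(PE)^*PE+Q_0,
\end{equation}
where $Q_0$ is bounded in $\Psi^{0,-1}$. Since $a$ is locally constant off the shell $\Omega_j=\{G\in\overline{I_j}\}$, every term of \eqref{eq:comm} lives on $\Omega_j$ in the sense of Appendix \ref{app:calc}.

Let $v\in\ccf(M)$ and $w=(P-z)v$. The symmetry of $P$ and \eqref{eq:sector} give
\begin{gather*}
\langle i[P,A^*A]v,v\rangle=2\Im z\,\|Av\|^2+2\Im\langle Aw,Av\rangle,\\
\|PEv\|^2\leq18\|Ew\|^2+18\|[P,E]v\|^2.
\end{gather*}
We insert these into \eqref{eq:comm} and use $2\Im z\geq\varepsilon$ to obtain
\begin{equation}\label{eq:apriori}
\|Av\|^2+\|Bv\|^2\leq C\big(\|Aw\|^2+\|Ew\|^2+|\langle Qv,v\rangle|\big).
\end{equation}
Here $Q=Q_0+18[P,E]^*[P,E]$ is again bounded in $\Psi^{0,-1}$ and lives on $\Omega_j$, and $C$ is independent of $h$ and $z$.

\step{3 (passage to the resolvent)} The operators $A$, $E$ and $Q$ are bounded on $L^2(M)$, uniformly in $h$. The right-hand side of \eqref{eq:apriori} is therefore continuous in the graph norm of $P$. By Theorem \ref{thm:esa}, \eqref{eq:apriori} extends to all $v\in\Dom P$, and $Bv\in L^2(M)$ for such $v$. We take $v=u$ and $w=f$. Since $G>2$ over a neighborhood of $\supp f$, both $\|Af\|$ and $\|Ef\|$ are $\cO(h^\infty)$. So
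\[
N_j:=\|A_ju\|^2+\|B_ju\|^2\leq C|\langle Qu,u\rangle|+\cO(h^\infty),
\]
and in particular $N_j=\cO(1)$ for every $j$.

\step{4 (iteration)} Set $\delta=1/(2\kappa)$. By \eqref{eq:small}, $\rho\leq(2h)^{\delta}(\lambda\rho)^{1/2}$ on $\Omega_j$, so $h^{-\delta}Q$ is bounded in $\Psi^{\frac12,-\frac12}$. On $\Omega_j$, both $a_{j+1}$ and $(\lambda\rho)^{-1/2}b_{j+1}$ are bounded below by a positive constant. The elliptic factorization \eqref{eq:factor} gives
\[
Q=h^\delta A_{j+1}^*Q'B_{j+1}+\cO(h^\infty),
\]
with $Q'$ uniformly bounded on $L^2(M)$. Hence $N_j\leq C_jh^\delta N_{j+1}+\cO(h^\infty)$ for all $j$, and so $\|A_1u\|=\cO(h^\infty)$.

Finally, let $q=(x,\xi)\in\Sigma$ satisfy $F(q_\infty)<1$. As $h\to0$, $G(x,\xi/h)\to F(q_\infty)+\rho(x)^\kappa/|\xi|$, and the convergence is uniform near $q$. Since $\WF(u)$ is conic, we may take $|\xi|$ so large that the limit is less than $1$. If $a$ is supported close to $q$, then $\Op_h(a)=\Op_h(a)A_1+\cO(h^\infty)$. Hence $q\notin\WF(u)$. By (N1), $F(q_\infty)<1$ holds far enough back on every bicharacteristic.
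\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wf}]
Let $q$ lie outside the right-hand side of \eqref{eq:wf}. If $q\notin\Sigma$, apply Lemma \ref{lem:local}(1). If $q\in\Sigma$, the backward bicharacteristic from $q$ misses $\WF(f)$. By Proposition \ref{prop:source} it contains a point outside $\WF(u)$, and Lemma \ref{lem:local}(2) applies.
\end{proof}

\section{The proper-time parametrix}\label{sec:par}

\subsection{Transport equations}

Fix $x_0\in M$ and a geodesically convex neighborhood $U$ of $x_0$. For $x,y\in U$, let $v$ be the coordinates of $x$ in an orthonormal normal chart centered at $y$. Put
\[
\sigma(x,y)=v_0^2-v_1^2-\dots-v_{n-1}^2,\qquad\mu(x,y)=|\det g(v)|^{1/4},\qquad\mathcal E=v\cdot\partial_v.
\]
The functions $\sigma$ and $\mu$ are smooth on $U\times U$, and $\sigma$ is symmetric. Let $P$ and $\nabla$ act in $x$. The Gauss lemma gives $\nabla\sigma=2\mathcal E$, so $g(\nabla\sigma,\nabla\sigma)=4\sigma$ and $P\sigma=2n+4\mathcal E\log\mu$. Therefore, for any smooth $a(s,x,y)$,
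\begin{equation}\label{eq:conj}
(\partial_s+iP)\big(s^{-\frac n2}e^{-i\sigma/4s}a\big)=s^{-\frac n2}e^{-i\sigma/4s}\big(\partial_sa+(s\mu)^{-1}\mathcal E(\mu a)+iPa\big).
\end{equation}
Define the Hadamard coefficients $u_j\in\cf(U\times U)$ by
\begin{equation}\label{eq:uj}
u_0=\mu^{-1},\qquad(\mu u_j)(v)=-\int_0^1t^{j-1}(\mu Pu_{j-1})(tv)\,dt\quad(j\geq1).
\end{equation}
They satisfy $\mathcal E(\mu u_0)=0$ and $(j+\mathcal E)(\mu u_j)=-\mu Pu_{j-1}$. By Borel's lemma, there is $a\in\cf([0,\infty)\times U\times U)$ which vanishes for $s\geq1$ and has Taylor series $\sum_j(is)^ju_j$ at $s=0$. For this $a$, the last factor in \eqref{eq:conj} vanishes to infinite order at $s=0$.

\subsection{The cutoff}

Take $\chi\in\ccf(U)$ equal to $1$ on an open neighborhood $U_1$ of $x_0$. A globally hyperbolic spacetime is strongly causal \cite[Ch.~14]{ONeill}. This means that we can choose an open neighborhood $V\subset U_1$ of $x_0$ such that
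\begin{equation}\label{eq:causal}
\text{every causal curve with both endpoints in $V$ stays in $U_1$.}
\end{equation}
Fix an open neighborhood $W\Subset V$ of $x_0$. For $s>0$, $x\in M$ and $y\in U$ set
\[
K_s(x,y)=i(4\pi is)^{-\frac n2}e^{-i\sigma(x,y)/4s}\chi(x)\,a(s,x,y),\qquad r_s=(\partial_s+iP)K_s,
\]
where $i^\alpha=e^{i\pi\alpha/2}$. We use the same letters for the operators with these kernels.

\begin{lemma}\label{lem:par}
\leavevmode
\begin{enumerate}
\item If $\varphi\in\ccf(W)$, then $K_s\varphi\to\varphi$ in $L^2(M)$ as $s\to0^+$.
\item The family $f_{s,y}=s^{\frac n2+1}r_s(\cdot,y)$, with $0<s\leq1$ and $y\in\overline W$, is bounded in $L^2(M)$ and supported in $\supp\chi$. Its wavefront set is contained in
\[
\Lambda=\{(x,-t\,d_x\sigma(x,y)) : t>0,\ x\in\supp d\chi,\ y\in\overline W\}.
\]
\item $\int_Mf_{s,y}\,w=\cO(s^\infty)$, uniformly for $y\in\overline W$ and $w$ in a bounded subset of $\cf(M)$.
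\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compute $K_s\varphi(x)$ in normal coordinates centered at $x$. The result is a Fresnel integral with phase $-(v_0^2-v_1^2-\dots-v_{n-1}^2)/4s$. By stationary phase it converges to $\chi(x)u_0(x,x)\varphi(x)=\varphi(x)$, uniformly for $x\in\supp\chi$.

(2), (3) By \eqref{eq:conj}, $f_{s,y}=e^{-i\sigma/4s}(b+b')$, with $b$ and $b'$ smooth up to $s=0$. The term $b$ comes from $[P,\chi]$ and is supported in $\{x\in\supp d\chi\}$. The term $b'$ vanishes to infinite order at $s=0$, so it contributes $\cO(s^\infty)$ in $\cf$. On $\supp d\chi\times\overline W$ we have $x\neq y$, hence $d_x\sigma\neq0$. Integration by parts in $x$ gives (3). It also gives (2), because in a small conic neighborhood of a point outside the closed cone $\Lambda$ we have $|\xi+d_x\sigma/4s|\geq c(|\xi|+s^{-1})$ on $\supp b$.
\end{proof}

\section{The parametrix approximates the resolvent}\label{sec:glue}

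\subsection{The cutoff error does not return}

The error $r_s$ is large on $\supp d\chi$. After the resolvent is applied to it, however, it is negligible near $x_0$.

\begin{proposition}\label{prop:error}
The function $\mathsf r(z,s,x,y)=\big(R(z)r_s(\cdot,y)\big)(x)$ is continuous on $Z\times(0,1]\times W\times W$ and is $\cO(s^\infty)$, uniformly in $z,x,y$.
\end{proposition}

\begin{proof}
Consider the family $v=R(z)f_{s,y}$, indexed by $(z,s,y)$.

\step{1 (regularity)} The set $\Lambda$ has no point over $V$. At $(x,-t\,d_x\sigma(x,y))\in\Lambda$, the velocity $-2g^{-1}\xi$ equals $4t\mathcal E$. So the forward bicharacteristic from a point of $\Lambda\cap\Sigma$ projects to the continuation beyond $x$ of the null geodesic from $y$ to $x$. Since $y\in V$ and $x\notin U_1$, \eqref{eq:causal} shows that it never meets $V$. By Lemma \ref{lem:par}(2) and Theorem \ref{thm:wf}, $v$ is bounded in $\cf(V)$.

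\step{2 (decay)} Let $\zeta\in\ccf(V)$ be real and equal to $1$ on $W$. By \eqref{eq:transp},
\[
\|\zeta v\|^2=\int_Mf_{s,y}\,R(z)(\zeta^2\overline v).
\]
By Step 1, the family $\zeta^2\overline v$ has empty wavefront set. By Theorem \ref{thm:wf} again, $R(z)(\zeta^2\overline v)$ is bounded in $\cf(M)$. Lemma \ref{lem:par}(3) now gives $\|\zeta v\|=\cO(s^\infty)$, and therefore
\[
\sup|\zeta v|\leq C\|\zeta v\|^{1/2}\|\zeta v\|_{H^{2n}}^{1/2}=\cO(s^\infty).
\]
The map $(z,s,y)\mapsto\zeta v$ is continuous into $L^2(M)$. The same interpolation inequality shows that it is continuous in the supremum norm.
\end{proof}

\subsection{The resolvent near the diagonal}

Set
\[
\mathcal R(z,x,y)=\int_0^1e^{izs}\,\mathsf r(z,s,x,y)\,ds.
\]
Since $|e^{izs}|\leq e^{-s|z|/2}$ for $z\in Z$, Proposition \ref{prop:error} shows that $\mathcal R$ is continuous on $Z\times W\times W$ and
\begin{equation}\label{eq:decay}
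\mathcal R(z,x,y)=\cO(|z|^{-\infty})\quad\text{uniformly in }x,y.
\end{equation}

\begin{lemma}\label{lem:resolvent}
For $z\in Z$ and $\varphi\in\ccf(W)$, we have on $W$
\[
R(z)\varphi=i\int_0^1e^{izs}K_s\varphi\,ds-\int_W\mathcal R(z,\cdot,y)\varphi(y)\,d\vol_g(y).
\]
\end{lemma}

\begin{proof}
For $s>0$ we have $K_s\varphi\in\ccf(M)$ and
\[
\partial_s\big(e^{izs}K_s\varphi\big)=e^{izs}\big(-i(P-z)K_s\varphi+r_s\varphi\big).
\]
Apply $R(z)$, integrate over $s_0\leq s\leq1$, and restrict to $W$. Since $K_1=0$, the claim follows as $s_0\to0^+$ from Lemma \ref{lem:par}(1) and Proposition \ref{prop:error}.
\end{proof}

\section{Diagonal restriction, poles and residues}\label{sec:res}

\subsection{The Mellin transform}

We can now compute all the residues, for every $\varepsilon>0$.

\begin{theorem}\label{thm:res}
For $\Re\alpha>\frac n2$, the Schwartz kernel of $(P-i\varepsilon)^{-\alpha}$ is continuous near the diagonal. Its restriction to the diagonal continues to a meromorphic function on $\cc$ with values in $C^0(M)$. Its only possible poles are simple and lie at $\frac n2-k$, $k=0,1,2,\dots$, and
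\begin{equation}\label{eq:res}
\res_{\alpha=\frac n2-k}(P-i\varepsilon)^{-\alpha}(x,x)=\frac{i}{(4\pi)^{n/2}\,\Gamma(\frac n2-k)}\sum_{j=0}^k\frac{(i\varepsilon)^{k-j}}{(k-j)!}\,u_j(x,x).
\end{equation}
\end{theorem}

\begin{proof}
The substitution $w=is(z-i\varepsilon)$ turns Hankel's formula for $1/\Gamma$ into
\[
\frac1{2\pi i}\int_\gamma(z-i\varepsilon)^{-\alpha}\,ie^{izs}\,dz=\frac{i^\alpha}{\Gamma(\alpha)}\,s^{\alpha-1}e^{-\varepsilon s},\qquad s>0.
\]
Insert Lemma \ref{lem:resolvent} into \eqref{eq:contour}. For $\Re\alpha>0$ the integrals over $z$ and $s$ may be exchanged, because $\|K_s\varphi\|$ is bounded and $\int_0^1|e^{izs}|\,ds\leq2/|z|$. We find that on $W\times W$, the kernel of $(P-i\varepsilon)^{-\alpha}$ is
\begin{equation}\label{eq:kernel}
\frac{i^\alpha}{\Gamma(\alpha)}\int_0^1s^{\alpha-1}e^{-\varepsilon s}K_s(x,y)\,ds-\frac1{2\pi i}\int_\gamma(z-i\varepsilon)^{-\alpha}\,\mathcal R(z,x,y)\,dz.
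\end{equation}
By \eqref{eq:decay}, the second term is an entire function of $\alpha$ with values in $C^0(W\times W)$. Since $K_s=\cO(s^{-n/2})$, the first integral converges absolutely and uniformly when $\Re\alpha>\frac n2$, so it is continuous as well. On the diagonal, the first term equals
\[
\frac{i\cdot i^{\alpha-n/2}}{(4\pi)^{n/2}\,\Gamma(\alpha)}\int_0^1s^{\alpha-\frac n2-1}e^{-\varepsilon s}a(s,x,x)\,ds.
\]
By Taylor's formula, this integral continues meromorphically, with at most simple poles at $\alpha=\frac n2-k$. Its residue there is the coefficient of $s^k$ in $e^{-\varepsilon s}a(s,x,x)$, which is $i^k\sum_{j\leq k}(i\varepsilon)^{k-j}u_j(x,x)/(k-j)!$. This gives \eqref{eq:res} on $W$. The point $x_0$ was arbitrary, and the local continuations agree on overlaps by uniqueness.
\end{proof}

\subsection{The scalar curvature}\label{ss:curv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
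If $n$ is even, the factor $1/\Gamma(\frac n2-k)$ in \eqref{eq:res} vanishes for $k\geq\frac n2$. So the only possible poles are $\frac n2,\dots,1$. The standard expansion of the volume density in normal coordinates is
\[
|\det g(v)|^{1/2}=1-\tfrac16\mathrm{Ric}_{kl}v^kv^l+\cO(|v|^3),
\]
and $R_g=g^{kl}\mathrm{Ric}_{kl}$; these are also the sign conventions of \cite{DW}. Hence $u_0=1+\frac1{12}\mathrm{Ric}_{kl}v^kv^l+\cO(|v|^3)$, and \eqref{eq:uj} gives $u_1(x,x)=-(Pu_0)(x,x)=-\frac16R_g(x)$. Formula \eqref{eq:res} with $k=1$ now reads
\[
\res_{\alpha=\frac n2-1}(P-i\varepsilon)^{-\alpha}(x,x)=\frac{i\big(i\varepsilon-\frac16R_g(x)\big)}{(4\pi)^{n/2}\,\Gamma(\frac n2-1)}.
\]
Letting $\varepsilon\to0^+$ gives \eqref{eq:main}.
\end{proof}

\appendix

\section{Scattering calculus}\label{app:calc}

We state the standard facts used in Proposition \ref{prop:source}; see \cite{Melrose} and \cite{VasyMini}. The space $S^{k,l}$ consists of the $a\in\cf(T^*M)$ such that $\lambda^{-k}\rho^lV_1\cdots V_Na$ is bounded for all $N\geq0$ and all smooth vector fields $V_i$ on $X$ tangent to the boundary. On $\rr^n$ this means $|\partial_x^\beta\partial_\xi^{\beta'} a|\leq C\langle x\rangle^{l-|\beta|}\langle\xi\rangle^{k-|\beta'|}$. There is a quantization $\Op:S^{k,l}\to\Psi^{k,l}$ with $\Op(1)=1$ and the following properties.

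\begin{enumerate}
\item Operators in $\Psi^{0,0}$ are bounded on $L^2(M)$. Operators in $\Psi^{k,l}$ preserve the space of smooth functions on $\Mbar$ vanishing to infinite order at $\partial\Mbar$. The space $\ccf(M)$ is dense in this space.
\item $P\in\Psi^{2,0}$, with leading symbol $p$. In particular, the space in (1) is contained in $\Dom P$.
\item The symbols of $\Op(a)\Op(b)$ and $\Op(a)^*$ have asymptotic expansions whose terms are differential expressions in $a$ and $b$. Each term is one order lower than the previous one in both indices, and the leading terms are $ab$ and $\overline a$. The leading term for $i[\Op(a),\Op(b)]$ is $H_ab$.
\item All these statements are uniform for bounded families of symbols.
\end{enumerate}

Let $\Omega\subset\{G\leq2\}$ be a closed set depending on $h$. We say that a bounded family in $\Psi^{k,l}$ \emph{lives on} $\Omega$ if it has the form $\Op(q)+\cO(h^\infty)$, where $q$ is bounded in $S^{k,l}$ and supported in $\Omega$, and the remainder is $\cO(h^\infty)$ in $\Psi^{-N,-N}$ for all $N$.

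By \eqref{eq:small}, such a symbol $q$ is $\cO(h^{N/\kappa})$ in $S^{k+N,l+N}$ for every $N\geq0$. Applying (3) and (4) to $h^{-N/\kappa}q$ shows that the remainders in the expansions are $\cO(h^\infty)$ after asymptotic summation, which preserves supports. So adjoints of these families, and their products with any bounded family, live on each closed set containing the supports of all terms of the expansion.

Suppose now that $Q\in\Psi^{k,l}$ lives on $\Omega$. Let $a$ and $b$ be real families, bounded in $S^{0,0}$ and $S^{k,l}$, with $a\geq c$ and $b\geq c\lambda^k\rho^{-l}$ on $\Omega$. Then
\begin{equation}\label{eq:factor}
Q=\Op(a)^*\,Q'\,\Op(b)+\cO(h^\infty)
\end{equation}
for a family $Q'$ bounded in $\Psi^{0,0}$. Indeed, the choice $Q'=\Op(q/ab)$ leaves an error in $\Psi^{k-1,l-1}$ which lives on $\Omega$. One repeats this with the error and sums the corrections asymptotically.

\section{The ultrastatic case}\label{app:static}

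\begin{proof}[Proof of Proposition \ref{prop:source} for ultrastatic spacetimes]
Here $P=\partial_t^2-\Delta_Y$ and $p=-\tau^2+|\eta|^2$. Choose $T$ so that the $f_\nu$ are supported in $\{|t|<T\}$. Bicharacteristics are complete, and along them $\tau\neq0$ is constant and $\dot t=-2\tau$. In the backward direction they therefore end up in $\{t>T,\ \tau>0\}$ or in $\{t<-T,\ \tau<0\}$. By the symmetry $t\mapsto-t$, it suffices to show that $\WF(u)$ misses the first set.

The operator $\Delta_Y$ is essentially self-adjoint because $Y$ is complete \cite{Chernoff}. By the spectral theorem, we may regard $-\Delta_Y$ as multiplication by a non-negative function. Let $\omega=(-\Delta_Y-z)^{1/2}$ be the principal square root, so that $\Re\omega>0>\Im\omega$. For $t>T$ we have $(\partial_t^2+\omega^2)u=0$. Since $u$ is square integrable, only the decaying solution $e^{-i\omega t}$ occurs, that is, $(D_t+\omega)u=0$ with $D_t=-i\partial_t$. Hence for $\vartheta\in\ccf((T,\infty))$ and all $N$,
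\[
(D_t+\omega)^N(\vartheta u)=(D_t^N\vartheta)u.
\]
Take the Fourier transform in $t$. For $\tau>0$ we have $|\tau+\omega|\geq\tau$, and so
\[
\tau^N\|\widehat{\vartheta u}(\tau)\|_{L^2(Y)}\leq\|D_t^N\vartheta\|_{L^2(\rr)}\,\|u\|.
\]
After multiplication by a cutoff in a chart of $Y$, the full Fourier transform of $\vartheta u$ thus decreases rapidly in every cone $\{\tau>c|\eta|\}$, uniformly in $\nu$.
\end{proof}

\end{document}
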